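\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}

\title[Short proofs of fractional rectifiability]{Short proofs of fractional rectifiability\\ via explicit parameterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badger and Vellis showed that a Radon measure on $\R^n$ is singular to $(1/s)$-H\"older curves where its lower $s$-density vanishes, and is carried by such curves where it is pointwise doubling and its $s$-density tends to infinity at a Dini rate. We give a short proof that uses no packing measures, no differentiation of measures, and no sequence of approximating curves. Each curve is defined by a formula, and the curves cover every point at which the hypotheses hold. We also give short proofs of the two companion theorems on bi-Lipschitz curves and H\"older cubes.
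\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Besicovitch's theory of $1$-sets relates the densities of a set to the way it meets rectifiable curves. Mart\'in and Mattila \cite{MM88,MM93,MM00} began a parallel theory in non-integer dimensions, in which H\"older images take the place of rectifiable curves. Badger and Schul \cite{BS15,BS16} later found density conditions that decide whether a general Radon measure lives on rectifiable curves. The two lines of work were joined by Badger and Vellis \cite{BV19}. The purpose of this note is to prove their three main theorems by more elementary means.

Throughout, $\mu$ is a Radon measure on $\R^n$ and $B(x,r)$ is a closed ball. An \emph{$\alpha$-H\"older $m$-cube} is the image of an $\alpha$-H\"older map $[0,1]^m\to\R^n$; when $m=1$ it is called a \emph{curve}. A \emph{bi-Lipschitz curve} is the image of a bi-Lipschitz embedding $[0,1]\to\R^n$. A measure is \emph{carried by} a class of sets if it vanishes off a countable union of members of the class, and is \emph{singular to} the class if it vanishes on each member.

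\subsection{Main results and plan of the paper}

The principal theorem of \cite{BV19} concerns the sets
\begin{align*}
Z_s&:=\Big\{x:\liminf_{r\downarrow0}\frac{\mu(B(x,r))}{r^s}=0\Big\},\\
D_s&:=\Big\{x:\int_0^1\frac{r^s}{\mu(B(x,r))}\frac{dr}{r}<\infty\ \text{ and }\ \limsup_{r\downarrow0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty\Big\}.
\end{align*}

\begin{maintheorem}[extreme lower densities]\label{A}
Let $s\geq1$.
\begin{enumerate}
\item The measure $\mu\res Z_s$ is singular to $(1/s)$-H\"older curves.
\item The set $D_s$ is contained in a countable union of $(1/s)$-H\"older curves. In particular, $\mu\res D_s$ is carried by $(1/s)$-H\"older curves.
\end{enumerate}
\end{maintheorem}

The companion theorems concern the set
\[
P_t:=\Big\{x:0<\liminf_{r\downarrow0}\frac{\mu(B(x,r))}{r^t}\leq\limsup_{r\downarrow0}\frac{\mu(B(x,r))}{r^t}<\infty\Big\}.
\]

\begin{maintheorem}[bi-Lipschitz curves]\label{B}
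If $0\leq t<1$, then $P_t$ is contained in a countable union of bi-Lipschitz curves.
\end{maintheorem}

\begin{maintheorem}[H\"older cubes]\label{C}
If $m\geq1$ is an integer, $s\geq m$, and $0\leq t<s$, then $P_t$ is contained in a countable union of $(m/s)$-H\"older $m$-cubes.
\end{maintheorem}

These statements contain Theorems A, B, and C of \cite{BV19}. Beyond basic measure theory and calculus, we quote only the $5r$ covering lemma, and we need it only on the real line.

The proof of Theorem \ref{A} in \cite{BV19} has three parts, and we shorten each of them.

The first part deduces (1) from a density theorem for packing measures and the behavior of packing measures under H\"older maps, following \cite{BS15}; for $s$-sets the result is due to Mart\'in and Mattila \cite{MM93}. We run the underlying covering argument directly in the parameter interval, where it takes a few lines.

The second part uses the differentiation theorem for Radon measures to pass to subsets of $D_s$ with a uniform relative density, and bounds their covering numbers. We need no such subsets. Lemma \ref{l:count} integrates over all of $\R^n$ and controls the integrand at each point by the Dini sum at one nearby point of the set. This is also why no null set is lost in (2). The analogous estimate for nested dyadic cubes is stated in \cite[\S2]{Bad19}; see also \cite[Lemma 3.2]{BS16}.

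The third part builds a curve as a limit of tours of finite trees. Several other proofs of this step are known. Badger, Naples, and Vellis \cite{BNV19} prove a much stronger traveling salesman theorem, Balogh and Z\"ust \cite{BZ20} use a Gromov--Hausdorff limit of metric trees, and Ivrii and Vu \cite[Lemma 2.1]{IV26} treat $s=1$ with the Arzel\`a--Ascoli theorem. The closest to ours is that of Balka and Keleti \cite[\S3]{BK24}, from whom we take the use of a lexicographic order. Working in a general metric space, they bound the $s$-variation of ordered finite subsets, parameterize those subsets, and pass to a limit by compactness. In Lemma \ref{l:order}, one sum gives the parameter of every point, and neither variation nor compactness is needed.

Theorem \ref{C} then follows by regrouping binary digits. Factoring through an interval in this way is also the strategy of \cite[\S4]{BK24}; see \cite[Corollary 1.2]{Bad26} for an application to measures on metric spaces. For Theorem \ref{B}, the construction in \cite[\S5]{BV19} assembles a tree-like surface from tubes, and a later approach in metric spaces \cite{HVZ23} rests on a bi-Lipschitz extension theorem. We instead move the set into a line by a homeomorphism of $\R^n$. Straightening Cantor sets one generation at a time is a classical idea (see \cite{Mac99,Vel16} for quasiconformal versions). The device of shrinking, moving, and re-expanding balls appears in \cite[\S4]{MS09}, and the merging of overlapping cubes is a variant of the familiar merging of balls.

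Part I (\S\S\ref{s:holder}--\ref{s:bilip}) is about sets, and Part II (\S\S\ref{s:A}--\ref{s:BC}) is about measures. The whole proof of Theorem \ref{A} consists of Lemmas \ref{l:extend} and \ref{l:order} together with \S\ref{s:A}.

\part{Parameterizations of sets}

All cubes have sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$.

\section{Drawing H\"older curves by ordering dyadic cubes}\label{s:holder}

To draw a H\"older curve through a set, it suffices to give distant points distant parameters. This is McShane's extension formula \cite{McS34}.

\begin{lemma}\label{l:extend}
Let $E\subseteq\R^n$ be nonempty and let $0<\alpha\leq1$. If a bounded map $\tau:E\to\R^m$ satisfies $|x-y|\leq H|\tau(x)-\tau(y)|^\alpha$ for all $x,y\in E$, then $E$ lies in an $\alpha$-H\"older $m$-cube.
\end{lemma}

\begin{proof}
The hypothesis implies that $E$ is bounded. After changing $H$, we may assume that $\tau(E)\subseteq[0,1]^m$. Define $f=(f_1,\dots,f_n)$ on $[0,1]^m$ by
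\[
f_i(u):=\inf_{x\in E}\big(x_i+H|u-\tau(x)|^\alpha\big).
\]
Since $|u-v|^\alpha$ is a metric, $f$ is $\alpha$-H\"older. By hypothesis, $f(\tau(x))=x$ for all $x\in E$.
\end{proof}

For $E\subseteq[0,1)^n$, let $\Delta(E)$ be the family of half-open dyadic cubes $Q\subseteq[0,1)^n$ that meet $E$.

\begin{lemma}[ordering]\label{l:order}
Let $E\subseteq[0,1)^n$ and $s>0$. If $\sum_{Q\in\Delta(E)}\ell(Q)^s<\infty$, then there is a bounded map $\tau:E\to[0,\infty)$ such that
\[
|x-y|\leq2\sqrt n\,|\tau(x)-\tau(y)|^{1/s}\quad\text{for all }x,y\in E.
\]
\end{lemma}

\begin{proof}
Number the $2^n$ children of each dyadic cube, and order $[0,1)^n$ lexicographically. Thus $x\prec y$ when, in the smallest dyadic cube containing both points, the child containing $x$ has a lower number than the child containing $y$. Write $Q\prec x$ if every point of $Q$ precedes $x$, and set
\[
\tau(x):=\sum_{Q\in\Delta(E),\ Q\prec x}\ell(Q)^s.
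\]
Let $x\prec y$ be points of $E$, and let $R$ be the largest dyadic cube that contains $x$ but not $y$. Every cube counted in $\tau(x)$ is counted in $\tau(y)$, while $R$ is counted only in $\tau(y)$. Since the parent of $R$ contains both points,
\[
\tau(y)-\tau(x)\geq\ell(R)^s\geq\big(|x-y|/(2\sqrt n)\big)^s.\qedhere
\]
\end{proof}

The next lemma is used only for Theorem \ref{C}.

\begin{lemma}[regrouping digits]\label{l:digits}
Let $m\geq1$ be an integer and let $0<\beta<m$. There are $\psi:[0,1)\to[0,1]^m$ and $C<\infty$ such that $|u-v|\leq C|\psi(u)-\psi(v)|^\beta$ for all $u,v\in[0,1)$.
\end{lemma}

\begin{proof}
Put $\lambda:=2^{-m/\beta}<1/2$. Split the binary digits of $u$ into consecutive blocks $b_1(u),b_2(u),\ldots\in\{0,1\}^m$, and set $\psi(u):=\sum_{j\geq1}\lambda^jb_j(u)$. If $u$ and $v$ first differ in block $j$, then
\[
|u-v|\leq2^{-m(j-1)}=2^m\lambda^{j\beta}\quad\text{and}\quad|\psi(u)-\psi(v)|\geq\lambda^j-\sum_{i>j}\lambda^i\geq(1-2\lambda)\lambda^j.\qedhere
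\]
\end{proof}

\section{Drawing bi-Lipschitz curves by moving cubes}\label{s:bilip}

This section is used only for Theorem \ref{B}. Here all cubes are closed, and a \emph{$\delta$-cell} is a cube of side length $\delta$ with vertices in $\delta\Z^n$. The \emph{axis} of a cube is the line through its center parallel to $e_1$.

\begin{theorem}[straightening]\label{t:straight}
Let $n\geq2$, $0\leq t<1$, and $A\geq1$. Let $E\subseteq\R^n$ be bounded, and suppose that for all $0<\delta\leq1$,
\begin{equation}\label{e:hom}
\text{each cube $Q$ contains at most $A(\ell(Q)/\delta)^t$ of the $\delta$-cells that meet $E$.}
\end{equation}
Then there is a bi-Lipschitz homeomorphism $\Phi$ of $\R^n$ with $\Phi(E)\subseteq\R e_1$. In particular, $E$ lies in a bi-Lipschitz curve.
\end{theorem}

The basic move requires no estimates.

\begin{lemma}\label{l:move}
Let $n\geq2$, and let $R_1,\dots,R_N$ be disjoint cubes in the interior of a cube $Q\subseteq\R^n$, with $\sum_i\ell(R_i)<\ell(Q)$. There is a bi-Lipschitz homeomorphism $h$ of $\R^n$ that is the identity outside $Q$, is a translation on each $R_i$, and sends the center of each $R_i$ to the axis of $Q$.
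\end{lemma}

\begin{proof}
There is room to choose disjoint translates $R_i'\subseteq\inte Q$ of the $R_i$ that are centered on the axis, with the new centers distinct from the old ones. Since $n\geq2$, the old centers can be moved to the new ones, one at a time, along smooth paths in $\inte Q$ that avoid the other centers. Shrink the cubes about their centers, carry them along these paths, and expand them again. If they are shrunk enough, we obtain a smooth motion
\[
R_i(u)=c_i(u)+\lambda(u)\big(R_i-c_i(0)\big),\qquad0\leq u\leq1,
\]
from $R_i$ to $R_i'$ through disjoint cubes in $\inte Q$. Here $c_i(u)$ is the center of $R_i(u)$, $\lambda>0$, and $\lambda(0)=\lambda(1)=1$.

The tracks $\{(u,x):x\in R_i(u)\}$ are disjoint and compact. Using cutoff functions, choose a smooth time-dependent vector field, compactly supported in $[0,1]\times\inte Q$, that equals $c_i'(u)+\frac{\lambda'(u)}{\lambda(u)}(x-c_i(u))$ on the $i$th track. Its time-one flow $h$ is a compactly supported diffeomorphism, and $h(x)=x+c_i(1)-c_i(0)$ on $R_i$.
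\end{proof}

\begin{proof}[Proof of Theorem \ref{t:straight}]
Put $C:=(3A)^{1/(1-t)}$, fix an integer $K>C$ with $3A(CK)^t<K$, and let $\delta_k:=K^{-k}$.

\medskip\noindent\textsc{Step 1.} We construct nested families of disjoint cubes. For $k\geq1$, list the concentric triples of the $\delta_k$-cells that meet $E$. Whenever two cubes on the list intersect, replace them by one cube that contains both, has vertices in $\delta_k\Z^n$, and has side length equal to the sum of theirs. This process ends with a finite family $\F_k$ of disjoint cubes, each meeting $E$. For every $x\in E$, the cube $x+[-\delta_k,\delta_k]^n$ lies in a member of $\F_k$. If $Q\in\F_k$ was assembled from $N$ cells, then \eqref{e:hom} gives
\[
\ell(Q)/\delta_k=3N\leq3A(\ell(Q)/\delta_k)^t,\quad\text{and hence}\quad\ell(Q)\leq C\delta_k.
\]
Each $R\in\F_{k+1}$ meets $E$ and has $\ell(R)\leq C\delta_{k+1}<\delta_k$, so it lies in the interior of some $Q\in\F_k$. Call $R$ a \emph{child} of $Q$. By \eqref{e:hom}, the side lengths of the children of $Q$ add up to at most
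\[
3\delta_{k+1}A(CK)^t<\delta_k<\ell(Q).
\]
Finally, let $\F_0$ consist of one cube centered at the origin, whose children are the members of $\F_1$. Take it so large that Lemma \ref{l:move} applies to it as well.

\medskip\noindent\textsc{Step 2.} Let $h_Q$ be the map that Lemma \ref{l:move} gives for $Q\in\F_k$ and its children. For $k\geq1$, these cubes have vertices in $\delta_{k+1}\Z^n$, and $\ell(Q)\leq CK\delta_{k+1}$. So only finitely many configurations occur, up to translation and dilation. Using rescaled copies of one map for each configuration, we may assume that all the $h_Q$ are $L$-bi-Lipschitz with the same $L$.

\medskip\noindent\textsc{Step 3.} Define homeomorphisms of $\R^n$ by $\Phi_0:=\mathrm{id}$ and
\[
\Phi_{k+1}:=\Phi_k\circ h_Q\ \text{ on each }Q\in\F_k,\qquad\Phi_{k+1}:=\Phi_k\ \text{ elsewhere}.
\]
By induction, $\Phi_k$ is a translation on each $Q\in\F_k$ and sends the center of $Q$ to $\R e_1$. It follows, again by induction, that each $\Phi_k$ is $L$-bi-Lipschitz. Indeed, on $Q\in\F_k$ the map $\Phi_{k+1}$ is $h_Q$ followed by a translation, and off the interiors of these cubes it equals $\Phi_k$. Cutting a segment where it enters and leaves the cubes shows that $\Phi_{k+1}$ is $L$-Lipschitz. The same argument with the cubes $\Phi_k(Q)$ applies to the inverse.

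For $k\geq1$, we have $|\Phi_{k+1}-\Phi_k|\leq\sqrt nC\delta_k$ and $|\Phi_{k+1}^{-1}-\Phi_k^{-1}|\leq\sqrt nC\delta_k$. Hence $\Phi_k$ and $\Phi_k^{-1}$ converge uniformly to mutually inverse $L$-Lipschitz maps $\Phi$ and $\Phi^{-1}$. If $x\in E$, then $\Phi_k(x)$ is within $\sqrt nC\delta_k$ of $\R e_1$, so $\Phi(x)\in\R e_1$. Thus $E$ lies in the image of a segment under $\Phi^{-1}$.
\end{proof}

\part{Applications to measures}

\section{Vanishing and rapidly growing densities (Proof of Theorem \ref{A})}\label{s:A}

We use the $5r$ covering lemma \cite[Theorem 2.1]{Mat95} in the following form: any family of nondegenerate closed intervals of bounded length has a countable disjoint subfamily whose concentric fivefold enlargements cover the union of the family.

\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $f:[0,1]\to\R^n$ be $(1/s)$-H\"older with constant $H>0$, and let $\varepsilon>0$. By the definition of $Z_s$, for each $u\in f^{-1}(Z_s)$ there is $\rho_u\in(0,1]$ such that
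\[
B_u:=B\big(f(u),H(5\rho_u)^{1/s}\big)\quad\text{satisfies}\quad\mu(B_u)\leq\varepsilon\rho_u.
\]
Choose disjoint intervals $[u_i-\rho_{u_i},u_i+\rho_{u_i}]\subseteq[-1,2]$ whose fivefold enlargements cover $f^{-1}(Z_s)$. The balls $B_{u_i}$ then cover $Z_s\cap f([0,1])$, so this set has measure at most $\varepsilon\sum_i\rho_{u_i}\leq3\varepsilon/2$. Let $\varepsilon\to0$.
\end{proof}

The second half of the theorem rests on the following estimate.

\begin{lemma}[counting]\label{l:count}
Let $s>0$ and $E\subseteq[0,1)^n$. Suppose that every $x\in E$ satisfies
\begin{equation}\label{e:M}
\sum_{k\geq0}\frac{2^{-ks}}{\mu(B(x,2^{-k}))}\leq M\quad\text{and}\quad\sup_{k\geq0}\frac{\mu(B(x,3\cdot2^{-k}))}{\mu(B(x,2^{-k}))}\leq M.
\end{equation}
Then $\sum_{Q\in\Delta(E)}\ell(Q)^s\leq3^nM^2\mu([-1,2]^n)$.
\end{lemma}

\begin{proof}
For $Q\in\Delta(E)$, pick $x_Q\in E\cap Q$ and put $B_Q:=B(x_Q,\ell(Q))\subseteq[-1,2]^n$. Given a finite family $\F\subseteq\Delta(E)$, let
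\[
g:=\sum_{Q\in\F}\frac{\ell(Q)^s}{\mu(B_Q)}\chi_{B_Q},\quad\text{so that}\quad\int g\,d\mu=\sum_{Q\in\F}\ell(Q)^s.
\]
It suffices to show that $g\leq3^nM^2$. Fix $z$ with $g(z)>0$, and let $R$ be a smallest cube in $\F$ with $z\in B_R$. If $Q\in\F$ and $z\in B_Q$, then $|x_R-x_Q|\leq2\ell(Q)$, so
\[
\mu\big(B(x_R,\ell(Q))\big)\leq\mu\big(B(x_Q,3\ell(Q))\big)\leq M\mu(B_Q).
\]
There are at most $3^n$ such cubes $Q$ of each side length. Therefore
\[
g(z)\leq3^nM\sum_{k\geq0}\frac{2^{-ks}}{\mu(B(x_R,2^{-k}))}\leq3^nM^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Let $x\in D_s$. The integral condition forces every ball centered at $x$ to have positive measure. It also makes the sum in \eqref{e:M} finite, because the integral over $[2^{-k-1},2^{-k}]$ is at least $2^{-s}\log2$ times the $k$th term. The doubling condition, applied twice, makes the supremum in \eqref{e:M} finite. Hence $D_s$ is covered by the countably many sets
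\[
E_{j,M}:=\{x\in j+[0,1)^n:\text{\eqref{e:M} holds at }x\},\qquad j\in\Z^n,\quad M=1,2,\dots.
\]
After a translation, Lemmas \ref{l:count}, \ref{l:order}, and \ref{l:extend} place each $E_{j,M}$ in a $(1/s)$-H\"older curve.
\end{proof}

\begin{remark}
The refinements in \cite[Theorems 6.7 and 6.9]{BV19} follow as well. First, if $\sum_{Q\in\Delta(E)}\ell(Q)^s$ is finite, then $\mathcal H^s(\overline E)=0$, since the closures of the cubes of any one generation cover $\overline E$. Second, \eqref{e:M} may be replaced by the single condition $\sum_{Q\ni x}(\diam Q)^s/\mu(Q)\leq M$, where $Q$ ranges over dyadic cubes of side length at most $1$. To see this, use $Q$ in place of $B_Q$ in Lemma \ref{l:count}. Every cube of $\F$ that contains $z$ then contains $x_R$, so $g\leq M$.
\end{remark}

\section{Positive and finite densities (Proof of Theorems \ref{B} and \ref{C})}\label{s:BC}

\begin{proof}[Proof of Theorem \ref{B}]
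We may assume that $n\geq2$. The set $P_t$ is the union over integers $M\geq1$ of the sets
\[
E:=\{x\in B(0,M):M^{-1}r^t\leq\mu(B(x,r))\leq Mr^t\text{ for all }0<r\leq1\}.
\]
By Theorem \ref{t:straight}, it suffices to check \eqref{e:hom} for each of them. The measure $\nu:=\mu\res B(0,M+1)$ is finite, so there is $M'$ with $\nu(B(x,r))\leq M'r^t$ for all $x\in E$ and all $r>0$. Suppose that a cube $Q$ contains $N\geq1$ of the $\delta$-cells that meet $E$, and pick a point $x_i\in E$ in each. The balls $B(x_i,\delta)$ lie in $B(x_1,2\sqrt n\,\ell(Q))$, and no point belongs to more than $4^n$ of them. Hence
\[
NM^{-1}\delta^t\leq\sum_i\nu(B(x_i,\delta))\leq4^nM'\big(2\sqrt n\,\ell(Q)\big)^t,
\]
which is \eqref{e:hom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix $\sigma\in(t,s)$. Each point of $P_t$ satisfies \eqref{e:M}, with $\sigma$ in place of $s$, for some $M$. By Lemmas \ref{l:count} and \ref{l:order} and a rescaling of $\tau$, the set $P_t$ is a countable union of sets $E$ that admit maps $\tau:E\to[0,1)$ with $|x-y|\leq H|\tau(x)-\tau(y)|^{1/\sigma}$. Take $\psi$ and $C$ from Lemma \ref{l:digits} with $\beta=m\sigma/s<m$. Then
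\[
|x-y|\leq HC^{1/\sigma}\,|\psi(\tau(x))-\psi(\tau(y))|^{m/s}\quad\text{for all }x,y\in E.
\]
Since $m/s\leq1$, Lemma \ref{l:extend} places $E$ in an $(m/s)$-H\"older $m$-cube.
\end{proof}

\end{document}
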